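\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{url}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{assum}{Assumption}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof of the loss in the Strichartz inequalities for the wave equation in domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanovici proved that, on a manifold whose boundary has a gliding point, the sharp Strichartz estimates for the Dirichlet wave equation lose at least $\frac16(\frac14-\frac1r)$ derivatives when $r>4$. We give an elementary proof of this theorem. We add up explicit whispering gallery quasimodes whose caustics lie at distance $h^{1/2}$ from the boundary. Because the $3/2$ powers of the zeros of the Airy function are almost in arithmetic progression, at each time all these quasimodes are in phase on a small box. Neither a parametrix nor Melrose's theorem on glancing hypersurfaces is needed, and the resulting lower bound has no $h^{\epsilon}$ loss.
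\end{abstract}

Mathematics Subject Classification: 35L20, 58J32, 33C10.

\section{Introduction}

Let $(\Omega,g)$ be a smooth Riemannian manifold of dimension $d\geq2$ with smooth boundary, and let $\Delta$ be its Dirichlet Laplacian (the Friedrichs extension if $\bar\Omega$ is not compact). We study the problem
\begin{equation}\label{wave}
\square u:=(\partial_t^2-\Delta)u=0,\qquad u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
and the Strichartz inequalities
\begin{equation}\label{stri}
\|u\|_{L^q([0,T],L^r(\Omega))}\leq C\big(\|u_0\|_{\dot H^{\gamma}}+\|u_1\|_{\dot H^{\gamma-1}}\big).
\end{equation}
A pair $(q,r)$ with $q\geq2$ and $2\leq r<\infty$ is called sharp admissible if $\frac2q+\frac{d-1}r=\frac{d-1}2$. For such pairs, \eqref{stri} holds in $\R^d$ with $\gamma=\frac{d+1}2(\frac12-\frac1r)$; see \cite{KT}. Apart from the endpoint, the same is true outside a strictly convex obstacle \cite{SS}. For an arbitrary compact manifold with boundary, the scale-invariant estimates are known in a smaller range of exponents \cite{BSS}.

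Ivanovici showed that some restriction is necessary, first in the Friedlander model $\partial_x^2+(1+x)\partial_y^2$ on the half-plane \cite{I1}, and then under the following hypothesis \cite{I2}.

\begin{assum}\label{glide}
The boundary has a gliding point. That is, if the principal symbol of $-\Delta$ is written $\xi^2+p(\rho,y',\eta')$ in boundary normal coordinates, with $\rho$ the distance to $\partial\Omega$, then $\partial_\rho p(0,y',\eta')>0$ at some $(y',\eta')\in T^*\partial\Omega$.
\end{assum}

Every smooth bounded domain of $\R^d$ has a gliding point, for instance at a point farthest from the origin. Put
\[
\beta=\beta(r,d)=\frac{d+1}2\Big(\frac12-\frac1r\Big)+\frac16\Big(\frac14-\frac1r\Big).
\]

\begin{thm}[Ivanovici \cite{I2}]\label{main}
Let Assumption \ref{glide} hold and let $d\in\{2,3,4\}$. There is $T\in(0,1]$ with the following property. For every sharp admissible pair $(q,r)$ with $r>4$ and every $\epsilon\in(0,1)$, there are data $V_{h,0,\epsilon},V_{h,1,\epsilon}\in C^\infty(\bar\Omega)$, $0<h\leq1$, such that
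\begin{equation}\label{data}
h^{-\beta+2\epsilon+j}\|V_{h,j,\epsilon}\|_{L^2(\Omega)}\leq1,\qquad j=0,1,
\end{equation}
while the corresponding solutions of \eqref{wave} satisfy
\begin{equation}\label{blow}
\lim_{h\to0}\|V_{h,\epsilon}\|_{L^q([0,T],L^r(\Omega))}=\infty .
\end{equation}
Moreover, $V_{h,\epsilon}$ is localized in a boundary layer of width $h^{(1-\epsilon)/2}$ and at tangential frequency $1/h$.
\end{thm}

We deduce this from a more precise statement. In it, $(x,y,z)\in\R_+\times\R\times\R^{d-2}$ are the coordinates near the gliding point given by Lemma \ref{coord}. The variable $x$ is comparable to the distance to the boundary, and $y$ is the tangential variable in the gliding direction. We fix $\psi\in C_0^\infty((0,\infty))$ equal to $1$ on $[2,12]$.

\begin{thm}\label{precise}
Let Assumption \ref{glide} hold and let $d\geq2$. There are $T\in(0,1]$, $c>0$ and, for all small $h$, solutions $V_h\in C^\infty(\R\times\bar\Omega)$ of \eqref{wave} such that $\|V_h(0)\|_{L^2}=1$, $\|\partial_tV_h(0)\|_{L^2}\leq10/h$ and
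\begin{equation}\label{lower}
\|V_h\|_{L^q([0,T],L^r(\Omega))}\geq c\,h^{-\beta(r,d)}\qquad\text{for all }1\leq q\leq\infty,\ 2\leq r\leq\infty .
\end{equation}
Moreover, there are a compact subset $K$ of the chart and a cut-off $0\leq\kappa\leq1$, supported in the chart and equal to $1$ on $K$, such that for every $\epsilon\in(0,1)$ and $j=0,1$, uniformly in $t\in[0,T]$,
\begin{equation}\label{local}
\|\partial_t^jV_h(t)\|_{L^2(\Omega\setminus(K\cap\{x\leq h^{(1-\epsilon)/2}\}))}+\|(1-\psi(hD_y))\kappa\,\partial_t^jV_h(t)\|_{L^2}=O(h^\infty).
\end{equation}
\end{thm}

\begin{rmq}\label{meaning}
The localization in Theorem \ref{main} has the following meaning: the data are compactly supported in $\{x\leq h^{(1-\epsilon)/2}\}$, and the solution satisfies \eqref{local} with $j=0$. For $t>0$ the support has to be understood modulo $O(h^\infty)$, like the essential supports in \cite{I2}. Indeed, in a Euclidean domain, Holmgren's theorem prevents a nonzero solution from being supported in a thin layer for all $t\in[0,T]$.
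\end{rmq}

\begin{rmq}
The data of $V_h$ have spectrum in $[4/h,10/h]$ with respect to $\sqrt{-\Delta}$. Hence \eqref{lower} shows that \eqref{stri} requires $\gamma\geq\beta(r,d)$.
\end{rmq}

The proof in \cite{I2} follows a cusp through about $h^{-1/4}$ reflections. It cancels the successive boundary traces with Fourier integral operators, and it transfers the model construction to $\Omega$ by Melrose's theorem \cite{M}. Ivanovici, Lebeau and Planchon \cite{ILP} later gave a simpler argument for the Friedlander model, and a stronger counterexample in that model when $d=2$. They use the exact spectral resolution of the model, a Poisson formula that turns it into a sum over reflections, and stationary phase. For general domains they suggest using the parametrix of \cite{ILLP}, which again rests on Melrose's theorem. We know of no proof of Theorem \ref{main} in the general case other than the original one.

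Here the wave is never decomposed into reflections. We use quasimodes $w_\tau$ of frequency $\tau\simeq1/h$ with normal profile $\Ai(\tau^{2/3}x-\omega_k)$, where $-\omega_k$ is the $k$-th zero of the Airy function, so the boundary condition holds exactly. In a layer of width $h^{1/2}$, a change of variables is enough to make them accurate. One gallery mode gives no loss \cite{I1}. We add about $h^{-1/4}$ of them, each restricted to the frequencies for which its caustic is close to $x=h^{1/2}$. The main step, Lemma \ref{coherent}, shows that at every time they are all in phase on a box of size $h^{2/3}\times h\times(h^{1/2})^{d-2}$.

Several ingredients come from earlier work. The scales, including the transverse width $h^{1/2}$, are those of \cite{I1,I2}, as is the observation that an error $O(1/h)$ in the equation is affordable. The quasimodes are a form of the leading term of the classical boundary layer expansion for whispering gallery waves \cite{BB}. That the correction to the asymptotics of $\omega_k$ is harmless at distance $h^{1/2}$ is noted in \cite{ILP}. Sums of Airy modes with indices chosen to align their phases also appear in the work of Niu and Xiang on observability \cite{NX}. The passage to exact solutions is the transfer principle for $X^{s,b}$ spaces \cite[Lemma 2.9]{T}, and the proof of \eqref{local} uses commuting vector fields in the spirit of \cite{K}. We prove what we need of all these. Besides standard facts on the Dirichlet problem, we quote only the Airy asymptotics \eqref{airy1} and \eqref{airy2}.

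Section \ref{secred} reduces \eqref{lower} to the existence of an approximate solution, which is built in Sections \ref{seccoord}--\ref{seccoh}. The remainder of Section \ref{secproof} and the Appendix prove the localization and deduce Theorem \ref{main}. Throughout, $h$ is small, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and constants implied by $\lesssim$, $\simeq$ and $O$ do not depend on $h$.

\section{Reduction to an approximate solution}\label{secred}

\begin{prop}\label{approx}
Let Assumption \ref{glide} hold. There are $T\in(0,1]$ and, for small $h$, a Schwartz function $W$ of $t\in\R$ with values in the domain of $\Delta$, and sets $B_t\subset\Omega$ depending measurably on $t\in[0,T]$, such that:
\begin{itemize}
\item[(a)] $W$ is a superposition of exponentials $e^{-i\tau t}$ with $h\tau\in[4.5,9.5]$;
\item[(b)] $\|W\|_{L^2(\R\times\Omega)}+h\|\square W\|_{L^2(\R\times\Omega)}\lesssim1$;
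\item[(c)] $|B_t|\simeq h^{\frac53+\frac{d-2}2}$ and $\|W(t)\|_{L^2(B_t)}\gtrsim h^{1/24}$, uniformly in $t\in[0,T]$.
\end{itemize}
\end{prop}

We show that this implies Theorem \ref{precise}, apart from \eqref{local}. Consider the seminorm
\[
\cN(u)=\int_0^T\|u(t)\|_{L^2(B_t)}\,dt .
\]
Since $(\frac53+\frac{d-2}2)(\frac12-\frac1r)=\beta+\frac1{24}$, H\"older's inequality gives, for all $q\geq1$ and $r\geq2$,
\begin{equation}\label{holder}
\|u\|_{L^q([0,T],L^r(\Omega))}\gtrsim h^{-\beta-1/24}\,\cN(u).
\end{equation}
So we need an exact solution of norm one with $\cN(V_h)\gtrsim h^{1/24}$.

Let $\Lambda=\sqrt{-\Delta}$. For $\lambda\geq0$ and $\tau\geq1/h$ we have $|\tau-\lambda|\leq h|\tau^2-\lambda^2|$. By (a), (b), Plancherel's theorem and the spectral theorem, $(i\partial_t-\Lambda)W$ is therefore bounded in $L^2(\R\times\Omega)$. Thus $e^{it\Lambda}W(t)$ is bounded in $H^1(\R,L^2(\Omega))$. Its Fourier transform $f_\sigma=\frac1{2\pi}\int e^{i\sigma s}e^{is\Lambda}W(s)\,ds$ satisfies
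\[
W(t)=\int e^{-i\sigma t}e^{-it\Lambda}f_\sigma\,d\sigma,\qquad\int\langle\sigma\rangle^2\|f_\sigma\|^2\,d\sigma\lesssim1 .
\]
By (c) and Minkowski's inequality on the one hand, and by Cauchy--Schwarz on the other,
\[
\int\cN(e^{-it\Lambda}f_\sigma)\,d\sigma\gtrsim h^{1/24},\qquad
\int\big(\langle\sigma\rangle^{1/4}\|f_\sigma\|+\langle\sigma\rangle^{-2}\big)\,d\sigma\lesssim1 .
\]
Hence we can fix $\sigma=\sigma(h)$ such that
\[
\|f_\sigma\|\geq\cN(e^{-it\Lambda}f_\sigma)\gtrsim h^{1/24}\big(\langle\sigma\rangle^{1/4}\|f_\sigma\|+\langle\sigma\rangle^{-2}\big),
\]
where the first inequality holds because $T\leq1$. It follows that
\begin{equation}\label{sigma}
|\sigma|\lesssim h^{-1/6},\qquad\|f_\sigma\|\gtrsim h^{3/8},
\end{equation}
and that the exact solution $V_h(t)=e^{-it\Lambda}f_\sigma/\|f_\sigma\|$ satisfies
\begin{equation}\label{NV}
\|V_h(0)\|=1,\qquad\cN(V_h)\gtrsim h^{1/24}.
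\end{equation}
Together with \eqref{holder}, this proves \eqref{lower}.

To locate the spectrum of $V_h$, write
\begin{equation}\label{defG}
V_h(t)=\int e^{-i(t-s)\Lambda}G(s)\,ds,\qquad G(s)=\frac{e^{i\sigma s}W(s)}{2\pi\|f_\sigma\|}.
\end{equation}
Take $\Psi\in C_0^\infty((4,10))$ equal to $1$ on $[4.4,9.6]$. By (a) and \eqref{sigma}, $G=\Psi(ih\partial_s)G$. This multiplier is a convolution in $s$, so
\[
\int e^{\pm is\Lambda}G(s)\,ds=\Psi(\pm h\Lambda)\int e^{\pm is\Lambda}G(s)\,ds .
\]
The upper sign shows that $V_h(0)$ has spectrum in $[4/h,10/h]$. Hence $\|\partial_t^jV_h\|\leq(10/h)^j$ for all $j$, and $V_h$ is smooth up to the boundary by elliptic regularity. With the lower sign the integral vanishes. This gives a formula that we shall use for \eqref{local}:
\begin{equation}\label{cos}
V_h(t)=2\int\cos((t-s)\Lambda)\,G(s)\,ds .
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{precise}}\label{secproof}

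\subsection{Geometric reduction}\label{seccoord}

When $d=2$, the variable $z$ is to be ignored.

\begin{lemma}\label{coord}
There are coordinates $(x,y,z)\in\R_+\times\R\times\R^{d-2}$, centered at the gliding point, in which $\partial\Omega=\{x=0\}$ and
\begin{equation}\label{lap}
\Delta=\partial_y^2+\alpha\,\partial_x^2+b\,x\partial_y^2+R .
\end{equation}
Here $\alpha$ and $b$ are smooth positive functions that agree on $\{x=0\}$, and $R$ is a combination, with smooth coefficients, of the operators $x\partial_y\partial_{z_i}$, $\partial_{z_i}\partial_{z_j}$ and first order derivatives.
\end{lemma}

\begin{proof}
Choose a hypersurface of $\partial\Omega$ through the gliding point and conormal to the gliding covector. On $\partial\Omega$, let $y_0$ be the signed distance to this hypersurface and let $z_0$ be coordinates of the nearest point on it. Extend $y_0,z_0$ as constants along the geodesics normal to $\partial\Omega$. Then $d\rho$ has length one and is orthogonal to $dy_0$ and $dz_0$, and
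\[
\langle dy_0,dz_0\rangle=O(\rho),\qquad|dy_0|^2=1+m^3\rho+O(\rho^2).
\]
By Assumption \ref{glide}, $m=m(y_0,z_0)$ is smooth and positive near the origin.

Put $x=m\rho$. Let $y,z$ be equal to $y_0,z_0$ on $\partial\Omega$ and constant along the integral curves of $\nabla x$, so that $dx$ is orthogonal to $dy$ and $dz$. On the boundary $\nabla x=m\partial_\rho$. Hence $|dx|^2=m^2$ there, and $y-y_0$ and $z-z_0$ are $O(\rho^2)$. Thus $dy=dy_0+O(\rho)\,d\rho+O(\rho^2)$, and similarly for $dz$, which yields
\[
\langle dy,dz\rangle=O(x),\qquad|dy|^2=1+m^3\rho+O(\rho^2)=1+m^2x+O(x^2).
\]
The scalar products of $dx,dy,dz$ are the coefficients of the second order part of $\Delta$. This gives \eqref{lap}, with $\alpha=b=m^2$ on the boundary.
\end{proof}

Set
\[
\mu(y)=\alpha(0,y,0),\qquad S(y)=\frac12\int_0^y\mu(y')\,dy'.
\]
Let $\delta\in(0,1)$ be a small absolute constant, to be fixed in Lemma \ref{coherent}. Choose $T\in(0,1]$ so small that the closed ball $K$ of radius $30T$ about the origin is a compact subset of the chart, and that $|S|\leq\delta$ on $[-4T,4T]$.

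\subsection{Choice of an approximate solution}\label{secquasi}

The Airy function solves $\Ai''(s)=s\Ai(s)$, and $\Ai(0)>0$. All its derivatives decrease rapidly as $s\to+\infty$, and
\begin{equation}\label{airy1}
|\Ai^{(i)}(s)|\leq C_i\langle s\rangle^{\frac i2-\frac14},\qquad s\in\R,\ i\geq0 .
\end{equation}
Its zeros $-\omega_1>-\omega_2>\cdots$ satisfy
\begin{equation}\label{airy2}
\nu_k:=\omega_k^{3/2}=\frac{3\pi}2\Big(k-\frac14\Big)+O\Big(\frac1k\Big).
\end{equation}
See \cite[\S9.7(ii) and \S9.9(iv)]{DLMF}; the bounds for $i\geq2$ follow from those for $i\leq1$ and the equation.

Put
\[
a=h^{1/2},\qquad n=h^{-1/4}.
\]
We use only the frequencies
\begin{equation}\label{freq}
\tau=n^3\nu,\qquad\text{where }|\nu-\nu_k|\leq\delta\text{ for some integer }k\in[n,2n].
\end{equation}
By \eqref{airy2}, $\tau$ determines $k$, and $h\tau\in[4.5,9.5]$. We write $\omega=\omega_k$ and note that
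\begin{equation}\label{sizes}
a\tau^{2/3}=\nu^{2/3},\qquad\omega=\nu_k^{2/3}\simeq h^{-1/6},\qquad\omega\tau^{1/3}\simeq h^{-1/2}.
\end{equation}
The first two relations say that the turning point of $\Ai(\tau^{2/3}x-\omega)$ is close to $x=a$.

Fix $\chi\in C_0^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Define
\begin{equation}\label{quasi}
w_\tau=\chi\Big(\frac x{2a}\Big)\chi\Big(\frac y{2T}\Big)\chi\Big(\frac{|z|}a\Big)\,e_\tau,\qquad
e_\tau=e^{i(\tau y-\omega\tau^{1/3}S(y))}\Ai(\tau^{2/3}x-\omega).
\end{equation}
The function $w_\tau$ is smooth, compactly supported and zero on $\partial\Omega$, so it belongs to the domain of $\Delta$.

\begin{lemma}\label{lemquasi}
Let $M=h^{\frac7{24}+\frac{d-2}4}$. Then $\|w_\tau\|+h\|(\Delta+\tau^2)w_\tau\|\lesssim M$.
\end{lemma}

\begin{proof}
For $0\leq x\leq4a$ the argument of $\Ai$ is $O(h^{-1/6})$, so \eqref{airy1} gives
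\[
\int_0^{4a}|\partial_x^ie_\tau|^2\,dx\lesssim\tau^{\frac{4i}3-\frac23}\,h^{-\frac16(i+\frac12)}\simeq h^{\frac7{12}-\frac{3i}2}.
\]
Consequently
\begin{equation}\label{cost}
\|\partial_x^i\partial_y^j\partial_z^\gamma w_\tau\|\lesssim h^{-\frac{3i}4-j-\frac{|\gamma|}2}M .
\end{equation}
Let $\Delta_0=\partial_y^2+\mu(y)(\partial_x^2+x\partial_y^2)$. On the support of $w_\tau$, the functions $x$, $\alpha-\mu$ and $b-\mu$ are $O(h^{1/2})$. By \eqref{cost}, each term of
\[
(\Delta-\Delta_0)w_\tau=(\alpha-\mu)\partial_x^2w_\tau+(b-\mu)x\partial_y^2w_\tau+Rw_\tau
\]
has norm $O(M/h)$.

Next, for $x\leq4a$, the relation $2S'=\mu$, the sizes \eqref{sizes} and the Airy equation give
\begin{align*}
\partial_y^2e_\tau&=\big(-\tau^2+\mu\,\omega\tau^{4/3}+O(h^{-1})\big)e_\tau,\\
x\partial_y^2e_\tau&=\big(-x\tau^2+O(h^{-1})\big)e_\tau,\\
\partial_x^2e_\tau&=\big(x\tau^2-\omega\tau^{4/3}\big)e_\tau .
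\end{align*}
Hence $(\Delta_0+\tau^2)e_\tau=O(h^{-1})e_\tau$.

It remains to commute $\Delta_0$ with the cut-offs. The cut-off in $z$ commutes with it. The cut-off in $y$ produces a first order operator in $y$ with bounded coefficients, which contributes $O(M/h)$. The derivatives of the cut-off in $x$ are supported in $x\geq2a$. There the argument of $\Ai$ is $\gtrsim h^{-1/6}$, so they contribute $O(h^\infty)$.
\end{proof}

The approximate solution is
\begin{equation}\label{defW}
W(t)=\frac{h^{1/2}}M\int e^{-i\tau t}\varphi(\tau)\,w_\tau\,d\tau,\qquad
\varphi(\tau)=\sum_{n\leq k\leq2n}\chi\Big(\frac{2(n^{-3}\tau-\nu_k)}\delta\Big).
\end{equation}
The function $\varphi$ is smooth and supported in the set \eqref{freq}. It satisfies $0\leq\varphi\leq1$ and $\int\varphi\simeq n\cdot n^3=1/h$. Thus part (a) of Proposition \ref{approx} holds, and part (b) follows from Lemma \ref{lemquasi} and Plancherel's theorem in $t$.

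\subsection{Lower bound for the approximate solution}\label{seccoh}

For $t\in[0,T]$ let $j=\lfloor nS(t)/2\rfloor$, and let $B_t$ be the set of points with $|y|\leq2T$ and
\begin{equation}\label{box}
|x-a|\leq\delta h^{2/3},\qquad\Big|y-aS(y)-t+\frac{4j}{3n^3}\Big|\leq\delta h,\qquad|z|\leq a .
\end{equation}
We have $j/n^3=O(a)$, and $y-aS(y)$ has derivative $1+O(a)$. So the second condition defines an interval of length $\simeq h$ at distance $O(a)$ from $t$. It follows that $|B_t|\simeq h^{\frac53+\frac{d-2}2}$, that $w_\tau=e_\tau$ on $B_t$, and, since $na\to0$, that
\begin{equation}\label{j}
|nS(y)-2j|\leq3\qquad\text{on }B_t .
\end{equation}

\begin{lemma}\label{coherent}
If $\delta$ is small enough, then for all $t\in[0,T]$ and all $\tau$ as in \eqref{freq},
\[
\operatorname{Re}\big(e^{-i\pi j/2}e^{-i\tau t}w_\tau\big)\geq\tfrac14\Ai(0)\qquad\text{on }B_t .
\]
\end{lemma}

\begin{proof}
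In this proof the implied constants are absolute. By \eqref{sizes} and \eqref{box},
\[
\tau^{2/3}x-\omega=\tau^{2/3}(x-a)+\nu^{2/3}-\nu_k^{2/3}=O(\delta),
\]
so the Airy factor is at least $\frac12\Ai(0)$ if $\delta$ is small.

We turn to the phase. Since $\nu\simeq n$ and $n\nu=a\tau$, Taylor's formula gives
\[
\omega\tau^{1/3}=n\,\nu_k^{2/3}\nu^{1/3}=a\tau-\tfrac23n(\nu-\nu_k)+O(\delta^2).
\]
Using this, then \eqref{j}, then \eqref{box}, we obtain
\begin{align*}
\tau(y-t)-\omega\tau^{1/3}S(y)
&=\tau\big(y-aS(y)-t\big)+\tfrac23nS(y)(\nu-\nu_k)+O(\delta)\\
&=\tau\Big(y-aS(y)-t+\frac{4j}{3n^3}\Big)-\tfrac43j\nu_k+O(\delta)\\
&=-\tfrac43j\nu_k+O(\delta).
\end{align*}
Finally, $0\leq j/k\leq j/n\leq\delta$, so \eqref{airy2} gives
\[
\tfrac43j\nu_k=2\pi jk-\frac{\pi j}2+O(\delta).
\]
Modulo $2\pi$ the phase is therefore $\pi j/2+O(\delta)$, whatever $\tau$ and $k$ are. We fix $\delta$ so that this error is at most $\pi/3$.
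\end{proof}

Integrating against $\varphi$, we find $|W(t)|\gtrsim h^{-1/2}M^{-1}$ on $B_t$. Hence
\[
\|W(t)\|_{L^2(B_t)}\gtrsim h^{-\frac12-\frac7{24}+\frac56}=h^{1/24}.
\]
This is part (c). Proposition \ref{approx} is proved, and with it the lower bound \eqref{lower}.

\subsection{Localization of the exact solution}\label{secloc}

We now prove \eqref{local}. Let $L=\partial_t+\partial_y$. By a \emph{monomial} we mean an operator
\[
A=(x\partial_t)^jL^k\partial_z^\gamma\partial_t^l,\qquad\text{of weight }|A|=j+k+|\gamma|+2l .
\]
We write $\partial$ for the gradient in $(t,x,y,z)$. The following energy estimate does not involve $h$ and is proved in the Appendix.

\begin{lemma}\label{energy}
Let $I=[-11T,11T]$. Let $u\in C^\infty(I\times\bar\Omega)$ be supported in $I\times K$, and assume that it vanishes on $\partial\Omega$ and near one end of $I$. Then for every $N$,
\[
\sum_{|A|\leq N}\sup_I\|\partial Au\|\leq C_N\sum_{|A|\leq N}\sup_I\|A\square u\| .
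\]
\end{lemma}

We need two bounds on the function $G$ of \eqref{defG}. In both, $C$ is a fixed exponent, which accounts for the factors $M^{-1}$, $\|f_\sigma\|^{-1}$ and $\int\varphi$; see \eqref{sigma}.

First, $L$ annihilates $e^{i\tau(y-t)}$, while $x\lesssim h^{1/2}$ on the support of $G$ and $|\sigma|+\omega\tau^{1/3}\lesssim h^{-1/2}$. Differentiating \eqref{defW} therefore gives
\begin{equation}\label{AG}
\|AG(t)\|\leq C_A\,h^{-C-|A|/2}.
\end{equation}
Second, $\partial_\tau^N(\varphi\,e^{-i\tau y}w_\tau)=O(h^{N/2})$ pointwise. Indeed, a derivative in $\tau$ gains $h^{3/4}$ on $\varphi$, gains $h^{1/2}$ on $e^{-i\omega\tau^{1/3}S}$, and by \eqref{airy1} gains $h^{3/4}$ on the Airy factor. Since $|y|\leq4T$ on the support, integration by parts in $\tau$ gives
\begin{equation}\label{tail}
\|G(t)\|\leq C_N\,h^{-C+N/2}|t|^{-N}\qquad\text{for }|t|\geq5T .
\end{equation}

Let $\tilde G=2\chi(t/5T)G$ and $U(t)=\int\cos((t-s)\Lambda)\tilde G(s)\,ds$. By \eqref{cos} and \eqref{tail},
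\begin{equation}\label{VU}
\sup_t\|V_h(t)-U(t)\|=O(h^\infty).
\end{equation}
By Duhamel's formula, $U=\partial_t(u_+-u_-)$, where $u_\pm$ is the solution of $\square u_\pm=\tilde G$ with the Dirichlet condition that vanishes for $\pm t\leq-10T$. These solutions are smooth up to the boundary, because $\tilde G$ is smooth and compactly supported. By finite speed of propagation they are supported in $K$ for $t\in I$. Lemma \ref{energy} and \eqref{AG} now give
\begin{equation}\label{AU}
\sup_I\|AU\|\leq C_A\,h^{-C-|A|/2}.
\end{equation}

Let $v=\chi(t/T)U$, and write $v=\iint e^{i(y\eta-t\tau)}\hat v(\tau,x,\eta,z)\,d\tau\,d\eta$. The time frequencies of $V_h$ lie in $[4/h,10/h]$. By \eqref{VU}, the $L^2$ norm of $\hat v$ on $\{h\tau\notin[3,11]\}$ is therefore $O(h^\infty)$. Moreover, \eqref{AU} applied to the powers of $x\partial_t$ and of $L$ gives
\[
\|(x\tau)^N\hat v\|_{L^2}+\|(\eta-\tau)^N\hat v\|_{L^2}\leq C_N\,h^{-C-N/2}\qquad\text{for all }N.
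\]
Suppose that $h\tau\in[3,11]$. If $x\geq h^{(1-\epsilon)/2}$ then $x\tau\geq h^{-1/2-\epsilon/2}$, and if $h\eta\notin[2,12]$ then $|\eta-\tau|\geq1/h$. So $\hat v$ is $O(h^\infty)$ in $L^2$ on both regions.

Using \eqref{VU} again, and the support of $U$, we conclude that the two functions
\[
\chi(t/T)\,\mathbf 1_{\Omega\setminus(K\cap\{x\leq h^{(1-\epsilon)/2}\})}V_h\qquad\text{and}\qquad\chi(t/T)\,(1-\psi(hD_y))\kappa V_h
\]
are $O(h^\infty)$ in $L^2$ of space-time. Their time derivatives of order $l$ are $O(h^{-l})$ in the same norm. Interpolation and the Sobolev embedding in $t$ then give \eqref{local}. This completes the proof of Theorem \ref{precise}.\qed

\subsection{End of the proof of Theorem \ref{main}}

For small $h$ and $j=0,1$, put
\[
V_{h,j,\epsilon}=\tfrac1{10}\,h^{\beta-2\epsilon}\,\kappa\,\chi\big(2x\,h^{-(1-\epsilon)/2}\big)\,\partial_t^jV_h(0),
\]
and take zero data for the remaining $h\leq1$. These data are smooth, are compactly supported in $\{x\leq h^{(1-\epsilon)/2}\}$, and satisfy \eqref{data}. By \eqref{local} with $\epsilon/2$ in place of $\epsilon$, the cut-offs change the data only by $O(h^\infty)$ in $L^2$. Hence
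\[
V_{h,\epsilon}=\tfrac1{10}h^{\beta-2\epsilon}V_h+O(h^\infty)\qquad\text{in }L^\infty([0,T],L^2(\Omega)).
\]
So $V_{h,\epsilon}$ is localized as stated in Remark \ref{meaning}, and $\cN(V_{h,\epsilon})\gtrsim h^{\beta-2\epsilon+1/24}$ by \eqref{NV}. Now \eqref{holder} gives $\|V_{h,\epsilon}\|_{L^q([0,T],L^r)}\gtrsim h^{-2\epsilon}$, which proves \eqref{blow}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $F=\sum_{|A|\leq N}\sup_I\|A\square u\|$. Let $E_{p,j}(t)$ be the sum of the norms $\|\partial Au(t)\|$ over the monomials of weight at most $p$ that contain at most $j$ factors $x\partial_t$. Put $E_p=E_{p,p}$ and $E_{p,-1}=0$. Monomials preserve the Dirichlet condition, and they commute with one another and with $\partial_t,\partial_y,\partial_z$.

\emph{Step 1: commutators.} We claim that if $|A|=p\leq N$ and $A$ has $j$ factors $x\partial_t$, then
\begin{equation}\label{comm}
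\|\square Au\|\lesssim F+E_p+E_{p+1,j-1}.
\end{equation}
Since $\partial_t^2-\partial_y^2=(\partial_t-\partial_y)L$ and $x\partial_y=xL-x\partial_t$, formula \eqref{lap} gives $\alpha^{-1}\square=-\partial_x^2+Q$. Here $Q$ is a combination, with smooth coefficients, of first order derivatives and of operators $\partial'Z$, where $\partial'\in\{\partial_t,\partial_y,\partial_{z_i}\}$ and $Z\in\{x\partial_t,L,\partial_{z_i}\}$. Thus
\[
\alpha^{-1}\square Au=A(\alpha^{-1}\square u)+[Q,A]u-[\partial_x^2,A]u .
\]
The first term has norm $O(F)$. In the commutator of $A$ with a term $c\,\partial'Z$ of $Q$, at least one factor of $A$ falls on the coefficient $c$. What remains is a combination of operators $\partial'ZA'$ with $|ZA'|\leq p$. The first order terms of $Q$ give operators $\partial A'$ with $|A'|\leq p$, because $[\partial_x,x\partial_t]=\partial_t$. So $\|[Q,A]u\|\lesssim E_p$. Finally,
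\[
[\partial_x^2,A]=2j\,\partial_xA_1-j(j-1)\,\partial_tA_2,
\]
where $A_1$ is obtained from $A$ by replacing one factor $x\partial_t$ with $\partial_t$, and $A_2$ by replacing two such factors with a single $\partial_t$. Since $|A_1|=p+1$ and $|A_2|=p$, this proves \eqref{comm}.

\emph{Step 2: use of the convexity.} For $v=Au$ we claim that, at each time,
\begin{equation}\label{ell}
\|\partial(x\partial_tv)\|\lesssim D:=\|\square v\|+\|\partial Lv\|+\|\partial\partial_zv\|+\|\partial v\| .
\end{equation}
By \eqref{lap}, the function $f=\partial_x^2v+\alpha^{-1}b\,x\partial_y^2v$ satisfies $\|f\|\lesssim D$. Multiply it by $x\partial_y^2\bar v$ and integrate by parts with respect to $dx\,dy\,dz$. The Dirichlet condition gives $\operatorname{Re}\int\partial_x\partial_yv\,\partial_y\bar v=0$, so
\[
\int x|\partial_x\partial_yv|^2+\int\alpha^{-1}b\,|x\partial_y^2v|^2=\operatorname{Re}\int f\,x\partial_y^2\bar v .
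\]
Since $b/\alpha$ is positive and $x$ is bounded on $K$, it follows that $\|x\partial_y^2v\|+\|x\partial_x\partial_yv\|\lesssim D$. Substituting $\partial_t=L-\partial_y$, we see that each component of $\partial(x\partial_tv)$ is a combination of these two functions and of terms controlled by $D$. This proves \eqref{ell}.

\emph{Step 3: conclusion.} Let $1\leq p\leq N$. Applying \eqref{ell} and \eqref{comm} to the monomials of weight at most $p-1$ gives
\[
E_{p,j+1}\lesssim F+E_{p-1}+E_{p,j}.
\]
By induction on $j$ and then on $p$, we get $E_N\lesssim F+E_{N,0}$. If $A$ has weight at most $N$ and no factor $x\partial_t$, then \eqref{comm} gives $\|\square Au\|\lesssim F+E_{N,0}$. Let $t_0$ be the end of $I$ near which $u$ vanishes. The energy inequality for the Dirichlet problem yields
\[
E_{N,0}(t)\lesssim\Big|\int_{t_0}^t\big(F+E_{N,0}(s)\big)\,ds\Big| .
\]
By Gronwall's lemma $E_{N,0}\lesssim F$, and hence $E_N\lesssim F$.
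\end{proof}

\end{document}
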